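\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\hm}{\widehat\mu}
\newcommand{\Om}{\overline\Omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse problem on trees of finite cone type]{Jacobi matrices on trees of finite cone type: the inverse spectral problem and a theorem of Lagrange--Galois type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Green's functions of a Jacobi matrix on a tree with finitely many cone types are algebraic. We study the converse for measures on finitely many intervals with positive analytic densities and square-root edges. We prove that such a measure is the spectral measure of an irreducible Jacobi matrix of finite cone type if and only if its Markov function is algebraic and reduced. The latter is an explicit inequality for the second real branch beyond the two extreme edges. There is no arithmetic condition and no restriction on the genus or the number of sheets. We also show that algebraicity alone is not sufficient, even for reducible matrices.
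\end{abstract}

\subjclass[2020]{Primary 47B36, 47A10; Secondary 42C05, 30B70}
\keywords{Jacobi matrices on trees, finite cone type, inverse spectral problem, algebraic functions, branched continued fractions}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A periodic Jacobi matrix on the half-line can be recognized from its spectral measure. The Markov function has to be a quadratic irrationality of a special form, and the bands must have rational harmonic measures \cite[Chapter~5]{Sim}. On rooted trees, the role of periodic matrices is played by matrices of finite cone type. Two of them arise as limits of the Jacobi matrices generated by an Angelesco system \cite{ADY1}. Their Green's functions live on a three-sheeted Riemann surface of genus zero, and Aptekarev, Denisov, and Yattselev \cite{ADY2} used this fact to find the essential spectrum. In this paper we ask which surfaces and which measures can appear in this way.

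We first recall the operators and what is known about the direct problem, and then state the results. We write \( \widehat\nu(z):=\int(z-x)^{-1}\dd\nu(x) \) for the Markov function of a measure \( \nu \), and \( \nu' \) for its density. Inequalities between vectors or matrices are understood entrywise.

\subsection{Jacobi matrices of finite cone type}

Let \( A\geq0 \) be an \( n\times n \) matrix and \( b\in\R^n \). Build a rooted tree as follows. The root has label \( 1 \), and a vertex with label \( i \) has one child with label \( j \) for each \( j \) such that \( A_{ij}>0 \). We assume that every label occurs. Give the edge between this vertex and this child the weight \( A_{ij} \), and set
\[
(\mathcal Jf)_Y:=b_{\text{label}(Y)}f_Y+\sum_{Z\sim Y}\text{weight}(Z,Y)^{1/2}f_Z .
\]
We call \( \mathcal J \) a \emph{Jacobi matrix of finite cone type}, and say that it is \emph{irreducible} if \( A \) is. By its spectral measure we mean the one associated with the root.

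Let \( g_i \) be the Markov function of the spectral measure of the subtree growing from a vertex with label \( i \). Then
\begin{equation}\label{system}
g_i=\frac1{z-b_i-\sum_jA_{ij}g_j},\qquad i\in\{1,\ldots,n\},
\end{equation}
and this is the only solution in power series in \( 1/z \) without constant terms. Allowing several children with the same label gives no new measures, because only the sum of their weights enters \eqref{system}. Iterating \eqref{system} expands \( g_1 \) into a branched continued fraction, and irreducibility means that this fraction is purely periodic. The operators \( \mathcal L_c^{(l)} \) of \cite{ADY2} correspond to \( n=2 \) and a matrix \( A \) with two equal rows.

The direct problem is well understood. The functions \( g_i \) are algebraic, see \cite{Aom,NW,KLW,ABS}. Under mild conditions the spectrum consists of finitely many absolutely continuous bands \cite{KLW}. System \eqref{system} is also the quadratic vector equation of random matrix theory. For symmetric primitive \( A \) with bounded solution, the densities have only square-root edges and cubic-root cusps \cite{AEK}; non-symmetric \( A \) are studied in \cite{HSX}.

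We know of no general result in the opposite direction. The closest ones concern positive realizations of power series. Soittola \cite{Soi} characterized the rational series generated by positive linear systems, and Banderier and Drmota \cite{BD} found restrictions on the singular exponents of positive polynomial systems. Those restrictions always hold for the measures considered below.

\subsection{Reduced measures}

Let \( E:=\bigcup_{k=1}^d\Delta_k \), where \( \Delta_k=[\alpha_k,\beta_k] \) and \( \beta_k<\alpha_{k+1} \). Let \( w(z):=\big(\prod_k(z-\alpha_k)(z-\beta_k)\big)^{1/2}\sim z^d \) be the branch holomorphic off \( E \). Denote by \( \M(E) \) the class of absolutely continuous probability measures \( \mu \) on \( E \) for which \( \mu'/|w| \) is positive and real-analytic on \( E \), endpoints included. For example, given a point \( \gamma_j \) in each bounded gap, \( \M(E) \) contains
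\begin{equation}\label{nugamma}
\dd\nu_\gamma(x):=C_\gamma\frac{|w(x)|}{\prod_{j=1}^{d-1}|x-\gamma_j|}\,\dd x .
\end{equation}

Suppose that \( \mu\in\M(E) \) and that \( \hm \) is algebraic. The compact Riemann surface of \( \hm \) contains the physical sheet \( \overline\C\setminus E \). For a point \( P \) of the surface, let \( P^* \) be the point of the physical sheet lying over \( z(P) \).

The edge \( \beta_d \) is a simple ramification point, and the real oval passing through it contains the physical half-line \( (\beta_d,\infty) \). Leave \( \beta_d \) along this oval in the other direction and stop at the first pole of \( z \). Call the resulting closed arc \( I_+ \), and define \( I_- \) in the same way starting from \( \alpha_1 \). The projection \( z \) need not be monotone on these arcs.

\begin{definition}
The measure \( \mu \) is \emph{reduced} if there is a constant \( C \) such that, at all interior points \( P \) of the arcs,
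\begin{equation}\label{reduced}
\left\{
\begin{array}{lll}
z(P)>\beta_d, & \hm(P^*)<\hm(P)\leq C(1+|z(P)|), & P\in I_+,\smallskip\\
z(P)<\alpha_1, & \hm(P^*)>\hm(P)\geq -C(1+|z(P)|), & P\in I_-.
\end{array}
\right.
\end{equation}
\end{definition}

The name comes from number theory. By the theorems of Lagrange and Galois, a real number has a purely periodic continued fraction exactly when it is a quadratic irrational and is reduced, which is a condition on the position of its conjugate.

\subsection{Results and structure of the paper}

Our main result is the following.

\begin{theorem}\label{thm:main}
A measure \( \mu\in\M(E) \) is the spectral measure of an irreducible Jacobi matrix of finite cone type if and only if \( \hm \) is algebraic and \( \mu \) is reduced.
\end{theorem}

Nothing is required at the inner edges or on the rest of the surface. This has two immediate consequences.

\begin{corollary}\label{cor}
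{\rm (i)} Let \( \mu\in\M(E) \) have an algebraic Markov function. Let \( \sigma_- \) and \( \sigma_+ \) be semicircle laws on intervals to the left and to the right of \( E \). Then, for every \( \eta\in(0,1) \), the measure \( (1-\eta)\mu+\eta(\sigma_-+\sigma_+)/2 \) is the spectral measure of an irreducible Jacobi matrix of finite cone type.

{\rm (ii)} Let \( \mu\in\M(E) \) have density \( Rw_+/(2\pi\ic) \), where \( R \) is rational. Then \( \mu \) is such a spectral measure if and only if \( R \) has no zeros or poles on \( \R\setminus(\alpha_1,\beta_d) \) and \( R(z)=\mathcal O(z^{1-d}) \) at infinity.
\end{corollary}

\begin{proof}
In (i), on \( I_\pm \) the difference between the two branches is a positive multiple of the corresponding difference for \( \sigma_\pm \). In (ii) it equals \( (Rw)(P^*) \). In both cases \( z \) is monotone on the arcs, and \eqref{reduced} is checked directly.
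\end{proof}

By (i), every algebraic measure in \( \M(E) \) is realized after an arbitrarily small addition arbitrarily far away. By (ii), every measure \eqref{nugamma} is realized, although its Jacobi matrix on the half-line is in general only quasi-periodic.

A part of condition \eqref{reduced} remains necessary without irreducibility.

\begin{theorem}\label{thm:obstruction}
Let \( \mu\in\M(E) \) be the spectral measure of any Jacobi matrix of finite cone type. Then \( \hm(P)>\hm(P^*) \) at each \( P\in I_+ \) with \( z(P)>\beta_d \) that precedes all poles of \( z \) and \( \hm \) on \( I_+ \). In particular, the measure \( (3-x)\sqrt{4-x^2}\,\dd x/(6\pi) \) on \( [-2,2] \), whose Markov function is algebraic, is not the spectral measure of any such matrix.
\end{theorem}

We do not characterize the spectral measures of reducible matrices, we do not treat cusps, and our construction gives no bound on the number of labels.

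Theorem~\ref{thm:obstruction} and the necessity in Theorem~\ref{thm:main} are proved in Section~\ref{sec:2}. In Section~\ref{sec:3} we state two propositions and deduce the sufficiency from them. Section~\ref{sec:4} constructs auxiliary functions, and the propositions are proved in Sections~\ref{sec:5} and~\ref{sec:6}.

\section{Positive solutions and proof of Theorem~\ref{thm:obstruction}}\label{sec:2}

Let \( \mu\in\M(E) \) be the spectral measure of \( \mathcal J \), and put \( \beta:=\beta_d \) and \( g:=(g_1,\ldots,g_n) \). We consider only \( I_+ \). Replacing \( b \) by \( -b \) reflects the measure and gives the statements for \( I_- \).

\subsection{Positive solutions}

For large \( C \), the operator \( \mathcal J+C \) is positive and has non-negative entries. Hence its \( k \)-th moment for a subtree at depth \( l \) is at most a constant times its \( (k+2l) \)-th moment at the root. It follows that all the measures behind \( g_1,\ldots,g_n \) are supported in \( (-\infty,\beta] \).

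For \( x>\beta \), set \( D(x):=\mathrm{diag}(g_i^2(x))A \). Differentiating \eqref{system} gives \( -g'=D(-g')+(g_i^2)_i \), where \( -g'>0 \). So the spectral radius of \( D(x) \) is less than one, and the Jacobian \( I-D(x) \) of \eqref{system} is invertible. Therefore the \( g_i \) are algebraic, and \( g(z) \) is the only solution near \( (x,g(x)) \).

Now let \( y>0 \) be any solution of \eqref{system} at a real point \( z=x \). Then
\begin{equation}\label{upper}
A_{ij}y_j<x-b_i\quad\text{for all } i,j.
\end{equation}
In particular, \( g(\beta):=g(\beta+0) \) is finite, because \( g_1(\beta) \) is. By induction on the depth, the functions \( g_i \) of the truncated trees are positive and at most \( y_i \) on \( [x,\infty) \). Passing to the limit and then subtracting the equations, we get
\begin{equation}\label{minimal}
x\geq\beta,\qquad \delta:=y-g(x)\geq0,\qquad \delta_i=y_ig_i(x)(A\delta)_i .
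\end{equation}
Since every label occurs in the tree, \( \delta_1=0 \) forces \( \delta=0 \).

\subsection{Proof of Theorem~\ref{thm:obstruction}}

Consider the Riemann surface of the field \( \R(z,g_1,\ldots,g_n) \). The physical half-line \( (\beta,\infty) \) lies on one of its real ovals. Follow this oval past the point \( P_\beta \) over \( \beta \), up to the first pole of \( z \) or \( g_1 \). Call the open arc obtained in this way \( I \). It does not meet the physical half-line.

Near \( P_\beta \), the vector \( g(P) \) is a positive solution. It remains one on all of \( I \): its entries stay finite by \eqref{upper}, and by \eqref{system} they cannot vanish. Suppose that \( P\in I \), \( z(P)>\beta \), and \( g_1(P)=g_1(P^*) \). Then \( g(P)=g(P^*) \), and local uniqueness gives \( P=P^* \), which is impossible. Thus \( g_1(P)>g_1(P^*) \) whenever \( P\in I \) and \( z(P)>\beta \).

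Project \( I \) to the surface of \( \hm=g_1 \). The image is a path on the real oval that starts at \( \beta \), avoids the physical half-line, and ends at a pole of \( z \) or \( \hm \). So it covers the part of \( I_+ \) before the first such pole, and the first claim follows. In the example, \( \hm(P)-\hm(P^*)=(3-z)\sqrt{z^2-4}/3 \) vanishes at \( z=3 \), and there is no earlier pole. \qed

\subsection{Proof of the necessity in Theorem~\ref{thm:main}}

Let \( A \) be irreducible. Then \eqref{upper} also bounds \( g_1 \) by \( C(1+|z|) \) on \( I \), so \( I \) ends at a pole of \( z \). It only remains to show that \( z>\beta \) on \( I \).

The spectral radius of \( D(\beta) \) is at most one. It equals one, since otherwise \( g_1 \) would be analytic at \( \beta \). Suppose that \( z(P)=\beta \) for some \( P\in I \), and apply \eqref{minimal} to \( y=g(P) \).

If \( \delta\neq0 \), then \( \delta>0 \). The matrix \( \mathrm{diag}(y_ig_i(\beta))A \) then has spectral radius one, while it dominates \( D(\beta) \) and differs from it. This contradicts the Perron--Frobenius theorem. Hence \( g(P)=g(\beta) \).

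The range of \( I-D(\beta) \) is the hyperplane orthogonal to a positive vector, so it does not contain \( (g_i^2(\beta))_i \). Thus the Jacobian of \eqref{system} with respect to \( (z,g) \) has full rank at \( (\beta,g(\beta)) \), and only one branch of solutions passes through this point. This gives \( P=P_\beta\notin I \), a contradiction. \qed

\section{Admissible functions and proof of Theorem~\ref{thm:main}}\label{sec:3}

From now on, \( \mu\in\M(E) \) is reduced and \( \hm \) is algebraic. For \( H=\mathcal O(1/z) \) and \( f=1/z+\mathcal O(z^{-2}) \) at infinity, put
\[
T_bH:=\frac1{z-b-H},\qquad Lf:=z-b-\frac1f .
\]
In the second formula, \( b \) is chosen so that \( Lf \) vanishes at infinity; thus \( f=T_bLf \). If \( f \) is a Markov function, so is \( Lf \). Our task is to find finitely many functions \( g_1=\hm,g_2,\ldots,g_n \) such that each \( Lg_i \) is a non-negative combination of them.

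\subsection{The surface}\label{ss:31}

Fix \( \gamma^\circ \) and put \( \tau:=\widehat\nu_{\gamma^\circ}\in\R(z,w) \), see \eqref{nugamma}. Let \( \vartheta:=(1+s\tau^2)^{1/2} \), where \( 0<s<1/\sup|\tau|^2 \) and \( \vartheta(\infty)=1 \). Let \( X \) be the compact Riemann surface of the field \( \F:=\R(z,w,\hm,\vartheta) \). The elements of \( \F \) are the meromorphic functions on \( X \) that are \emph{real}, that is, commute with conjugation.

Denote by \( \Omega\subset X \) the physical sheet and by \( \infty_0 \) its point at infinity. The closure \( \Om \) contains both banks of each \( \Delta_k \).

By \eqref{reduced}, the functions \( w \), \( \tau \), and \( \vartheta \) continue meromorphically along \( I_\pm \). So these arcs lift to \( X \), and we keep their names. Their far endpoints \( e_\pm \) are distinct, because \( \vartheta/\tau=\pm\sqrt s \) there. This is the only purpose of \( \vartheta \).

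Let \( N \) be a thin neighborhood of \( \Om\cup I_+\cup I_- \). Then \( z(P)\notin E \) for \( P\in N\setminus\Om \). Gluing the opposite banks of each \( \Delta_k \) turns \( N\setminus\Omega \) into a Riemann surface \( W\supset E \), on which \( z \) is a coordinate near \( E \). We choose \( N \) so that \( W \) consists of \( d \) discs \( W_k\supset\Delta_k \), symmetric under conjugation, with \( I_-\subset W_1 \) and \( I_+\subset W_d \). We identify each \( W_k \) with the unit disc and write \( W_\R \) for the set of real points of \( W \).

On \( W_k\setminus\Delta_k \), let \( \omega:=((z-\alpha_k)(z-\beta_k))^{1/2} \) be the branch that behaves like \( z \) at infinity. For \( f \) real and meromorphic on \( N \), define \( \rho_f \) by
\begin{equation}\label{rho}
f(P)-f(P^*)=\omega(P)\rho_f(P).
\end{equation}
This function is meromorphic on \( W \). If \( f=\widehat\nu \), then \( \nu'=\rho_f|\omega|/(2\pi) \).

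Conversely, let \( \rho \) be real and meromorphic on \( W \), and holomorphic on \( E \) apart from possible simple poles at the endpoints. The Markov function of \( \rho|\omega|\,\dd x/(2\pi) \) extends by \eqref{rho} to a meromorphic function on \( N \), which we denote by \( f_\rho \). Note also that
\begin{equation}\label{rhoL}
\rho_{Lf}(P)=\frac{\rho_f(P)}{f(P)f(P^*)} .
\end{equation}

We take \( N \) so thin that the following properties hold on a neighborhood of its closure.
\begin{itemize}
\item The set \( z(W) \) avoids \( \pm\ic \), the points \( \gamma_j^\circ \), and the mass points of the measure behind \( L\hm \). These mass points lie in the bounded gaps.
\item The only poles of \( z \) are \( \infty_0 \) and \( e_\pm \), and \( \hm \) has no poles other than \( e_\pm \).
\item The function \( \rho_{L\hm} \) has no zeros on \( W_\R\setminus\{e_\pm\} \).
\end{itemize}
This is possible by \eqref{reduced} and \eqref{rhoL}.

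We use Runge's theorem on \( X \) in the following form, see \cite{Roy}. A real function meromorphic near a symmetric compact set \( S\subsetneq X \) can be approximated uniformly on \( S \) by elements of \( \F \). The difference can be made holomorphic on \( S \), with zeros of prescribed orders at finitely many given points. The new poles can be confined to any symmetric open set meeting every component of \( X\setminus S \).

The following lemma is proved in Section~\ref{sec:4}.

\begin{lemma}\label{lem:G}
There exist \( M>0 \) and \( G\in\F \), with \( G=1/z+\mathcal O(z^{-2}) \) at \( \infty_0 \), such that
\begin{itemize}
\item[(a)] \( |G|<M/2 \) on \( \Om\cup I_+\cup I_- \) and \( |G|>2M \) on \( X\setminus N \);
\item[(b)] \( G \) has no zeros on \( \Om\setminus\{\infty_0\} \), and \( G(e_\pm)\neq0 \);
\item[(c)] \( \rho_G \) is positive on \( E \) and has no zeros on \( W_\R\setminus\{e_\pm\} \).
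\end{itemize}
\end{lemma}

We fix \( G \) and \( M \), and set
\[
m:=G^2/M^2,\qquad Z_r:=\{|m|\leq r\},\qquad \Lambda:=E\cup\{P\in W_\R\setminus E: m(P)\leq1\}.
\]
The set \( \Lambda \) is compact and contains \( e_\pm \), and \( Z_r\subset N \) for \( r\leq4 \).

\subsection{Admissible functions}

\begin{definition}
A function \( H\in\F \) is \emph{admissible} if it is the Markov function of a positive measure with no mass points in \( z(W) \), and \( \rho_H \) has no zeros on \( \Lambda\setminus\{e_\pm\} \). It is \emph{strictly admissible} if, in addition, it is holomorphic on \( \Om \) and \( \rho_H(e_\pm)\neq0 \). A function \( \varphi\in\F \) is \emph{tame} if \( \varphi(\infty_0)=0 \) and \( \varphi \) is holomorphic on \( \Om\cup\Lambda \), except that it may grow like \( \mathcal O(z) \) at \( e_\pm \).
\end{definition}

Here the measure is understood to consist of a density on \( E \) and finitely many mass points. The function \( \rho_H \) is allowed to have poles. By the choice of \( N \), the function \( L\hm \) is admissible, \( \tau \) is strictly admissible, and \( \hm \) is tame.

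If \( H \) is strictly admissible, then \( |\rho_H| \) is bounded below on \( \Lambda \). If \( \varphi \) is tame, then \( \rho_\varphi \) is bounded on \( \Lambda \). Together with Cauchy's formula, this gives the following fact.
\begin{equation}\label{stable}
\begin{array}{c}
\text{If \( H \) is strictly admissible, \( \varphi \) is tame, and \( \max_\Lambda|\rho_\varphi| \) is small enough,}\\
\text{then \( H+\varphi \) is strictly admissible.}
\end{array}
\end{equation}

For a finite set \( \G \) of admissible functions, let \( K(\G) \) be the smallest set that contains \( \G \) and is closed under addition, multiplication by positive numbers, and all the maps \( T_b \), \( b\in\R \). Its elements correspond to finite trees with functions from \( \G \) attached to the leaves.

For \( r\in(1,2) \), let \( \mathcal H_r \) be the space of \( h\in\F \) that vanish at \( \infty_0 \) and are holomorphic on \( Z_r \), except that they may grow like \( \mathcal O(z) \) at \( e_\pm \). Put \( \|h\|_r:=\max_{|m|=r}|h| \).

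The first proposition says that finitely many functions generate a whole ball of the infinite-dimensional space \( \mathcal H_r \).

\begin{proposition}\label{prop:ball}
Let \( H \) be strictly admissible. There is a finite set \( \G \) of admissible functions with the following property. For all but finitely many \( r\in(1,2) \), there is \( t>0 \) such that \( H+h\in K(\G) \) whenever \( h\in\mathcal H_r \) and \( \|h\|_r\leq t \).
\end{proposition}

The second says that every admissible function can be brought into any such ball around \( \tau \).

\begin{proposition}\label{prop:strip}
Let \( g \) be admissible. For every \( r>1 \) close enough to \( 1 \) and every \( t>0 \), the function \( g \) is a sum of two functions of the form
\begin{equation}\label{chain}
\lambda_0T_{b_1}\Big(\lambda_1T_{b_2}\big(\cdots\lambda_{l-1}T_{b_l}(\lambda_l(\tau+h))\cdots\big)\Big),
\end{equation}
where \( l\geq1 \), all \( \lambda_j>0 \), \( h\in\mathcal H_r \), and \( \|h\|_r\leq t \).
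\end{proposition}

\subsection{Proof of the sufficiency in Theorem~\ref{thm:main}}

By \eqref{stable}, \( H:=\tau-t_0\hm \) is strictly admissible for some \( t_0>0 \). Let \( \G \) be given by Proposition~\ref{prop:ball}, and add \( L\hm \) to it. Choose \( r \) so that Proposition~\ref{prop:ball} applies and Proposition~\ref{prop:strip} applies to every element of \( \G \). Let \( t \) be given by Proposition~\ref{prop:ball}.

Write each element of \( \G \) as a sum of two functions \eqref{chain}. In each of them,
\begin{equation}\label{close}
\tau+h=t_0\hm+(H+h),\qquad H+h\in K(\G).
\end{equation}
Fix a finite expression of \( H+h \) in terms of \( \G \).

Give label \( 1 \) to \( \hm=T_bL\hm \). Give a new label to every occurrence of a map \( T_b \) in the chains \eqref{chain} and in the expressions just fixed, and let \( g_i \) be the value of occurrence \( i \). The argument of each occurrence is a positive combination of labelled functions and elements of \( \G \). Each element of \( \G \) is itself a positive combination of two labelled functions. Hence the \( g_i \) satisfy \eqref{system} with some \( A\geq0 \) and real \( b_i \).

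Starting from any label and descending through its expression, we reach label \( 1 \) or an element of \( \G \). From an element of \( \G \), the chain \eqref{chain} leads to label \( 1 \), by \eqref{close}. So after we discard the labels that cannot be reached from label \( 1 \), the matrix \( A \) is irreducible. Since the power series solution of \eqref{system} is unique, the corresponding Jacobi matrix has spectral measure \( \mu \). \qed

\section{Auxiliary functions}\label{sec:4}

Let \( \rho_0:=(1+z^2)^{-1/2} \) be the branch on \( W \) that is positive on \( E \). It is real and holomorphic near \( \overline W \), and its only zeros are \( e_\pm \). At these points \( \omega\rho_0 \) is finite and non-zero.

We shall use the following remark twice. The Markov function of a measure in \( \M(\Delta_l) \) has no finite zeros, even on the banks of \( \Delta_l \). Consequently:
\begin{equation}\label{nozeros}
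\begin{array}{c}
\text{if \( \rho \) is close enough to a fixed positive analytic function near \( \Delta_l \),}\\
\text{and small enough near the other bands, then \( f_\rho\neq0 \) on \( \Om\setminus\{\infty_0\} \).}
\end{array}
\end{equation}
Closeness is measured on fixed complex neighborhoods of the bands.

\subsection{Proof of Lemma~\ref{lem:G}}

Let \( \rho \) equal \( \rho_0 \) on \( W_1 \) and a small positive multiple of \( \rho_0 \) on the other discs. Normalize \( f_\rho \) and approximate it near \( \overline N \) by \( G_0\in\F \), with \( G_0=1/z+\mathcal O(z^{-2}) \) at \( \infty_0 \). By \eqref{nozeros}, \( G_0 \) satisfies (b) and (c), the latter on the closure of \( W_\R \).

Let \( N_0\subset N \) be a compact neighborhood of \( \Om\cup I_+\cup I_- \) that corresponds to smaller concentric discs in \( W \). The real points in the closure of \( N\setminus N_0 \) form \( 2d \) segments. On each of them, \( G_0(P)-G_0(P^*) \) has a constant sign. By Runge's theorem, there is \( y\in\F \), holomorphic on \( \overline N \) and with a double zero at \( \infty_0 \), that has this sign on each segment.

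By the same theorem, there is \( \eta\in\F \) with \( |\eta|>2 \) on \( N_0 \) and \( |\eta|<1/2 \) on \( X\setminus N \). We also require \( \eta \) to vanish at the zeros of \( y \) and the poles of \( G_0 \) that lie in \( X\setminus N \). Set
\[
G:=G_0+y\eta^{-2k},\qquad M:=2+2\max_{N_0}|G_0| .
\]
As \( k\to\infty \), we have \( G\to G_0 \) uniformly on \( N_0 \) and \( |G|\to\infty \) uniformly on \( X\setminus N \). On the segments, the added term has the sign of \( G_0(P)-G_0(P^*) \), while its value at \( P^* \) tends to zero. Hence (a)--(c) hold for large \( k \). \qed

\subsection{Functions with a prescribed real zero}

\begin{lemma}\label{lem:GQ}
Let \( Q\in\Lambda\setminus E \) satisfy \( m(Q)=1 \). There is \( G_Q\in\F \), holomorphic on \( \Om\cup\Lambda \), such that \( G_Q=1/z+\mathcal O(z^{-2}) \) at \( \infty_0 \), \( G_Q(Q)=0 \), and \( LG_Q \) is strictly admissible.
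\end{lemma}

\begin{proof}
By Lemma~\ref{lem:G}(a), \( Q\notin I_+\cup I_- \). We choose a function \( \rho_1 \) and a band \( \Delta_l \) so that \( (\omega\rho_1)(Q) \) and \( z(Q)-x \), \( x\in\Delta_l \), have opposite signs. There are two cases.

Suppose that \( Q\in W_k \) lies over a bounded gap adjacent to \( \Delta_k \). Take \( \rho_1:=\rho_0 \), and let \( \Delta_l \) be the band on the other side of this gap.

Otherwise \( Q \) lies beyond an endpoint \( e\in\{e_\pm\} \), and \( z(Q)\notin[\alpha_1,\beta_d] \). Then any \( l \) will do, provided that \( \rho_1(Q)<0 \). If the pole of \( z \) at \( e \) has odd order, then \( \rho_0 \) changes sign at \( e \), and we take \( \rho_1:=\rho_0 \). If the order is even, we multiply \( \rho_0 \) on this disc by a linear function that vanishes at \( e \) and is positive on the band.

Let \( \rho:=\rho_1e^u \), where \( u \) is a real polynomial on each disc, close to zero near \( \Delta_l \) and very negative near the other bands. Then \eqref{nozeros} applies, and \( f_\rho(Q^*) \) is close to a fixed number whose sign is opposite to that of \( (\omega\rho_1)(Q) \).

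We can move \( u(Q) \) continuously over any bounded interval while changing \( u \) arbitrarily little near \( E \). Hence we can arrange that
\[
f_\rho(Q)=f_\rho(Q^*)+(\omega\rho_1)(Q)e^{u(Q)}=0 .
\]
Normalize \( f_\rho \) and approximate it near \( \Om\cup\Lambda \) by \( G_Q\in\F \), interpolating at \( Q \), and to high order at \( \infty_0 \) and \( e_\pm \).

By \eqref{nozeros} and \eqref{rhoL}, \( LG_Q \) is holomorphic on \( \Om \), and \( \rho_{LG_Q} \) is positive on \( E \) and has no zeros on \( \Lambda\setminus\{e_\pm\} \). At \( e_\pm \), we have \( G_Q(P^*)\sim1/z=o(\omega\rho) \) in both cases. Thus \( G_Q(P)\sim\omega\rho_{G_Q} \), and \eqref{rhoL} gives \( \rho_{LG_Q}(e_\pm)\neq0 \).
\end{proof}

\section{Proof of Proposition~\ref{prop:ball}}\label{sec:5}

The aim is to turn the nonlinear operations defining \( K(\G) \) into multiplication by \( m \). The use of an invariant convex set is in the spirit of Krivine's theorem on Archimedean cones \cite{Kri}. The algebraic input is the identity
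\begin{equation}\label{reroot}
T_{b'}\big(Lf+\varepsilon T_b(H-\varepsilon f)\big)=f+\varepsilon f^2\,T_bH,\qquad f=T_{b'}Lf,
\end{equation}
which is checked by substitution. It is the standard formula for moving the root of a tree to one of its children, cf.\ \cite[Proposition~2]{KLW}.

During the proof we add strictly admissible functions to \( \G \) finitely many times. None of them depends on \( r \). We write \( K:=K(\G) \).

\subsection{An invariant convex set}

Put \( \kappa:=M^{-2} \), so that \( m=\kappa G^2 \). List the functions of Lemma~\ref{lem:GQ} as \( G_1,\ldots,G_\ell \), repeating each \( G_Q \) as many times as the order of the zero of \( 1-m \) at \( Q \). Set \( \Psi:=G_1\cdots G_\ell \).

By Lemma~\ref{lem:G} and \eqref{rhoL}, \( LG \) is strictly admissible. So is \( LG-2\kappa G \), because
\[
\rho_{LG-2\kappa G}(P)=\rho_{LG}(P)\big(1-2\kappa G(P)G(P^*)\big),\qquad |2\kappa G(P)G(P^*)|<1\ \text{ on }\Lambda .
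\]
By \eqref{stable}, we can choose \( \varepsilon_1,\ldots,\varepsilon_\ell>0 \) so small that, with \( H_*:=2\kappa G+\varepsilon_1G_1 \), the functions
\[
LG,\qquad B:=LG-H_*,\qquad LG_j\ \ (j\leq\ell),\qquad LG_j-\varepsilon_{j+1}G_{j+1}\ \ (j<\ell)
\]
are all strictly admissible. We put them into \( \G \). In particular, \( G \) and all \( G_j \) belong to \( K \).

Let \( \Gamma \) be the convex hull of \( \{T_bH: H-H_*\in K,\ b\in\R\} \). It contains \( G \). It also contains
\[
c:=\frac G{1-m},\qquad\text{since}\quad Lc=LG+\kappa G .
\]

\begin{lemma}\label{lem:gamma}
{\rm (a)} If \( c+h\in\Gamma \) and \( G+2v\in\Gamma \), then \( c+v+mh\in\Gamma \).

{\rm (b)} There exist a tame function \( c_1 \) and \( \varepsilon_*>0 \) such that \( c+h\in\Gamma \) implies \( c_1+\varepsilon_*\Psi^2h\in K \).
\end{lemma}

\begin{proof}
(a) Suppose that \( H-H_*\in K \). Then \( H-2\kappa G\in K \), so \( Y:=T_b(H-2\kappa G)\in K \). By \eqref{reroot},
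\[
G+2mT_bH=T_{b'}(LG+2\kappa Y),\qquad LG+2\kappa Y-H_*=B+2\kappa Y\in K .
\]
So the affine map \( f\mapsto G+2mf \) preserves \( \Gamma \). Since \( c=G+mc \), the average of \( G+2v \) and \( G+2m(c+h) \) is \( c+v+mh \).

(b) Let \( R_jf:=f+0 \) be replaced by the affine maps \( R_jf:=G_j+\varepsilon_jG_j^2f \). If \( H-\varepsilon_jG_j\in K \), then \eqref{reroot} gives \( R_jT_bH=T_{b'}H' \) with \( H'-LG_j\in K \). Hence \( H'\in K \) and, for \( j<\ell \), \( H'-\varepsilon_{j+1}G_{j+1}\in K \). Thus \( R:=R_\ell\circ\cdots\circ R_1 \) maps \( \Gamma \) into \( K \).

We have \( R(c+h)=Rc+\varepsilon_*\Psi^2h \), where \( \varepsilon_*=\varepsilon_1\cdots\varepsilon_\ell \). The function \( c_1:=Rc \) is the sum of \( \varepsilon_*\Psi^2c \) and a polynomial in the \( G_j \). It is tame, because \( \Psi \) cancels all the poles of \( c \) on \( \Lambda \).
\end{proof}

\subsection{Polynomial multipliers}

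Let \( \mathcal V \) be the set of functions \( G^2u \), where \( u\in\F \) is holomorphic on \( \Om\cup\Lambda \) and \( u(\infty_0)=0 \).

Below, \( a(\xi) \) is a real polynomial, or a real rational function without poles in \( \{|\xi|\leq r\} \). We say that a statement holds \emph{for small \( a \)} if, for each \( r\in(1,2) \), it holds whenever \( \max_{|\xi|\leq r}|a| \) is below a positive bound depending on \( r \).

\begin{lemma}\label{lem:poly}
Let \( v\in\mathcal V \). For any sufficiently small \( t>0 \), we can enlarge \( \G \) so that \( G\pm2tv\in\Gamma \). Then \( c+a(m)v\in\Gamma \) for small polynomials \( a \).
\end{lemma}

\begin{proof}
Write \( v=G^2u \). The functions
\[
L(G\pm2tv)-H_*=B\pm\frac{2tu}{1\pm2tGu}
\]
are strictly admissible for small \( t \), by \eqref{stable}. We add them to \( \G \). If \( |a|\leq t \) on the unit disc, then the coefficients of \( a \) satisfy \( |a_k|\leq t \), and so \( G+2a_kv\in\Gamma \). Now apply Lemma~\ref{lem:gamma}(a) repeatedly, starting from \( h=0 \) and the leading coefficient.
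\end{proof}

\begin{lemma}\label{lem:transfer}
Let \( H \) be strictly admissible and let \( \varphi \) be tame. There exist \( v\in\mathcal V \) and an enlargement of \( \G \) with the following property. If \( c+a(m)v\in\Gamma \) for small polynomial (respectively, rational) \( a \), then \( H+a(m)\varphi\in K \) for small polynomial (respectively, rational) \( a \).
\end{lemma}

\begin{proof}
At the zeros of \( G\Psi \) and the poles of \( \varphi \) on \( \Om\cup\Lambda \), the values of \( m \) lie in \( [0,1] \). So there is a real polynomial \( q \), with all its roots in \( [0,1] \), such that \( v:=q(m)\varphi/\Psi^2\in\mathcal V \). For small \( t_1,t_2>0 \), add to \( \G \) the strictly admissible functions
\[
H-t_1c_1\pm t_2m^k\varphi,\qquad 0\leq k<\deg q .
\]
Write \( a=a_0+qa_1 \), where \( a_0 \) is a polynomial with \( \deg a_0<\deg q \) and \( a_1 \) is of the same kind as \( a \). Both are small when \( a \) is. Then
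\[
H+a(m)\varphi=\big(H-t_1c_1+a_0(m)\varphi\big)+t_1\Big(c_1+\varepsilon_*\Psi^2\,\frac{a_1(m)v}{t_1\varepsilon_*}\Big).
\]
The first term is a convex combination of the added functions. The second lies in \( K \) by Lemma~\ref{lem:gamma}(b).
\end{proof}

\subsection{Rational multipliers}

We now create arbitrary new poles outside \( Z_r \) with a fixed finite set \( \G \). The key point is that \( G \) and \( c \) have opposite signs at the real points where \( m>1 \).

\begin{lemma}\label{lem:rational}
Given \( v\in\mathcal V \), we can enlarge \( \G \) so that \( c+a(m)v\in\Gamma \) for small rational \( a \).
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:poly} to \( v \) and to \( mG\in\mathcal V \). Put \( G_\pm:=G\pm2tv \), with \( t \) so small that \( G^2/G_\pm \) are tame. Apply Lemmas~\ref{lem:transfer} and~\ref{lem:poly} to the three pairs
\begin{equation}\label{pairs}
(H,\varphi)=(B,G)\quad\text{and}\quad(H,\varphi)=(LG_\pm-H_*,\,G^2/G_\pm).
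\end{equation}
This completes the choice of \( \G \). We claim that \( c+a(m)v\in\Gamma \) whenever \( |a|\leq t \) on \( \{|\xi|\leq r\} \).

Multiply the denominator of \( a \) by a polynomial approximating its reciprocal. In this way we write \( a \) with a real denominator \( p \) that satisfies \( p(0)=p(1)=1 \) and is as close to \( 1 \) on \( \{|\xi|\leq r\} \) as we wish. Set \( \pi(\xi):=(1-p(\xi))/\xi \). For \( f\in\{G,G_\pm\} \) we have
\[
L\frac f{p(m)}=Lf+\kappa\pi(m)\frac{G^2}f,\qquad
L\frac c{p(m)}=LG+\kappa G+\kappa(1-m)\pi(m)G .
\]
Since \( \pi \) is a small polynomial, the choice \eqref{pairs} shows that \( G/p(m) \), \( G_\pm/p(m) \), and \( c/p(m) \) all belong to \( \Gamma \).

Let \( \mathcal C \) be the convex cone of those \( h \) for which \( c+\lambda h\in\Gamma \) for some \( \lambda>0 \). By Lemma~\ref{lem:gamma}(a), we have \( m\mathcal C\subset\mathcal C \), and \( \mathcal C \) contains \( f-c \) and \( f-G \) for every \( f\in\Gamma \). Thus \( \mathcal C \) contains \( \pm m^{k+1}G \) for all \( k\geq0 \), as well as
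\begin{equation}\label{three}
\frac{mG\pi(m)}{p(m)},\qquad \frac{mG\pi(m)}{(1-m)p(m)},\qquad \frac{mG\pi(m)}{p(m)}\pm\frac{2tv}{p(m)} .
\end{equation}

Consider the cone \( \mathcal P \) of real polynomials \( \varrho \) such that \( mG\varrho(m)/p(m)\in\mathcal C \). It contains all multiples of \( p \) and is invariant under multiplication by \( \xi \). It also contains the polynomials \( \pi \) and \( \pi/(1-\xi) \). We show that it contains every real polynomial.

Suppose not. Then the dual cone of \( \mathcal P \) in the dual space of \( \R[\xi]/(p) \) is non-zero. It contains no line, because \( \pi \) is invertible modulo \( p \), and so the elements \( \xi^k\pi \) span. By the Perron--Frobenius theorem for cones \cite{Bir}, it contains a functional \( \Phi\neq0 \) such that \( \Phi(\xi\varrho)=\lambda\Phi(\varrho) \) for some \( \lambda\geq0 \). Then \( \Phi(\varrho)=\varrho(\lambda)\Phi(1) \) and \( p(\lambda)=0 \), so \( \lambda>1 \). But now
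\[
\Phi(\pi)=\frac{\Phi(1)}\lambda\qquad\text{and}\qquad \Phi\Big(\frac\pi{1-\xi}\Big)=\frac{\Phi(1)}{\lambda(1-\lambda)}
\]
have opposite signs, a contradiction.

In particular, \( -\pi\in\mathcal P \). By \eqref{three}, \( \pm m^kv/p(m)\in\mathcal C \) for all \( k\geq0 \).

Finally, write \( a=\sum_{k<l}a_k\xi^k+\xi^la^{[l]} \). The functions \( pa^{[l]} \) are polynomials of bounded degree. They tend to zero as \( l\to\infty \), because the Taylor coefficients \( a_k \) do. Hence \( c+a^{[l]}(m)v\in\Gamma \) for large \( l \). Since \( |a_k|\leq t \), the claim follows from \( l \) applications of Lemma~\ref{lem:gamma}(a).
\end{proof}

\subsection{End of the proof}

Consider the functions in \( \F \) that vanish at \( \infty_0 \) and are holomorphic away from the poles of \( m \), apart from growth \( \mathcal O(z) \) at \( e_\pm \). They form a fractional ideal of the integral closure of \( \R[m] \) in \( \F \). This is a free \( \R[m] \)-module of rank \( k:=\deg m \). Let \( \varphi_1,\ldots,\varphi_k \) be a basis. These functions are tame, and we apply Lemmas~\ref{lem:transfer} and~\ref{lem:rational} to each pair \( (H,\varphi_i) \).

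Every \( h\in\mathcal H_r \) falls into this module after multiplication by a real polynomial in \( m \) without zeros in \( \{|\xi|\leq r\} \). Thus \( h=\sum_ia_i(m)\varphi_i \), where the \( a_i \) are real, rational, and have no poles in this disc.

Suppose that the circle \( |\xi|=r \) contains no critical value of \( m \). For \( \xi \) on this circle, the values of the \( \varphi_i \) at the \( k \) points of \( m^{-1}(\xi) \) form an invertible matrix. By Cramer's rule and the maximum principle, \( |a_i|\leq C_r\|h\|_r \) on the disc. If \( \|h\|_r \) is small, we conclude that
\[
H+h=\frac1k\sum_{i=1}^k\big(H+ka_i(m)\varphi_i\big)\in K. \qquad\qed
\]

\section{Proof of Proposition~\ref{prop:strip}}\label{sec:6}

\subsection{The isospectral torus}

We use the following results of Widom \cite{Wid}, Aptekarev \cite{Apt}, and Peherstorfer and Yuditskii \cite{PY}; see also \cite{CSZ1,CSZ2}.

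The isospectral torus of \( E \) is a compact family of half-line Jacobi matrices. The matrices with spectral measures \eqref{nugamma} form an open subset of it, parametrized homeomorphically by \( \gamma \). There is a homeomorphism \( \chi \) of the torus onto \( (\R/\mathbb Z)^{d-1} \) under which coefficient stripping, that is, removal of the first row and column, becomes a translation.

Let \( \nu \) consist of finitely many mass points off \( E \) and a density on \( E \) with \( \int_E|\log\nu'|\,|w|^{-1}\dd x<\infty \). Then the Jacobi parameters of \( \nu \) differ by \( o(1) \) from those of the element of the torus at which \( \chi \) takes the value
\begin{equation}\label{character}
\chi(\nu):=\chi_0+\mathsf L(\log\nu'),\qquad \mathsf L(\phi):=\int_E\phi(x)\,\mathsf k(x)\,\dd x .
\end{equation}
Here \( \chi_0 \) depends only on \( E \) and on the positions of the mass points. The components of \( \mathsf k \) have the form \( \ic\,p_j/w_+ \), where the \( p_j \) form a basis of the real polynomials of degree at most \( d-2 \). Since \( \mathsf L(1)=0 \), the normalization of \( \nu \) is immaterial. We write \( \chi(\widehat\nu) \) for \( \chi(\nu) \).

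Let \( W^r\subset W \) be the image of \( Z_r\setminus\Omega \). It is compact, it contains \( E \) and \( e_\pm \) in its interior, and \( |m|=r \) on its boundary. Take \( r>1 \) so close to \( 1 \) that \( \rho_g \) has no real zeros in \( W^r\setminus\{e_\pm\} \).

\subsection{Splitting}

\begin{lemma}\label{lem:split}
We can write \( g=g^{(1)}+g^{(2)} \), where each \( g^{(i)} \) is admissible, \( \rho_{g^{(i)}} \) has no zeros in \( W^r\setminus\{e_\pm\} \), and \( \chi(g^{(i)}) \) is as close to \( \chi(\tau) \) as we wish.
\end{lemma}

\begin{proof}
The zeros of \( \rho_g \) in \( W^r\setminus\{e_\pm\} \) form finitely many conjugate pairs. Let \( u \) be a real polynomial on each disc such that \( 1+e^u \) vanishes at these points to at least the same orders as \( \rho_g \). It suffices to prescribe the jets of \( u \) there, with values \( \pm\ic\pi \). Then
\[
\rho^{(1)}:=\frac{\rho_g}{1+e^u}\qquad\text{and}\qquad\rho^{(2)}:=\frac{\rho_g}{1+e^{-u}}
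\]
add up to \( \rho_g \) and have no zeros in \( W^r\setminus\{e_\pm\} \). Let \( f^{(i)} \) be the sum of \( f_{\rho^{(i)}} \) and one half of the Markov function of the mass points of \( g \). Then \( g=f^{(1)}+f^{(2)} \), and
\[
\chi(f^{(1)})=\chi(g)-\mathsf L\big(\log(1+e^u)\big),\qquad \chi(f^{(2)})=\chi(g)-\mathsf L\big(\log(1+e^{-u})\big).
\]

The components of \( \mathsf k \) are linearly independent on every subinterval of \( E \). So there are disjoint intervals \( S_j,S_j'\subset E \), \( 1\leq j<d \), such that the vectors \( \mathsf L(1_{S_j}) \) form a basis of \( \R^{d-1} \), and so do the vectors \( \mathsf L(1_{S'_j}) \). Let \( u_* \) equal \( s_j \) on \( S_j \), \( -s_j' \) on \( S_j' \), and zero elsewhere on \( E \). As all \( s_j,s_j'\to+\infty \),
\begin{align*}
\mathsf L\big(\log(1+e^{u_*})\big)&=\sum_js_j\mathsf L(1_{S_j})+\text{const}+o(1),\\
\mathsf L\big(\log(1+e^{-u_*})\big)&=\sum_js'_j\mathsf L(1_{S'_j})+\text{const}+o(1).
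\end{align*}
Modulo \( \mathbb Z^{d-1} \), these two vectors can therefore be placed in any given open sets.

Polynomials with the prescribed jets approximate \( u_* \) boundedly and almost everywhere on \( E \), because the jets are prescribed at non-real points. So we can choose \( u \) with both \( \chi(f^{(i)}) \) close to \( \chi(\tau) \).

It remains to pass to algebraic functions. Approximate \( f^{(1)} \) near \( Z_r \) by \( g^{(1)}\in\F \), with a holomorphic difference that vanishes to high order at \( \infty_0 \) and \( e_\pm \). Put \( g^{(2)}:=g-g^{(1)} \). Then \( \rho_{g^{(i)}}/\rho^{(i)} \) is uniformly close to \( 1 \) on \( W^r \), and the mass points are unchanged. All the required properties follow.
\end{proof}

\subsection{Coefficient stripping on the second sheet}

Let \( f \) be one of the two functions of Lemma~\ref{lem:split}, normalized to have total mass one. Let \( J \) be its Jacobi matrix on the half-line, with parameters \( a_l,b_l \) and orthonormal polynomials \( p_l \). Let \( f_l\in\F \) be the Markov function of the \( l \) times stripped matrix, so that
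\begin{equation}\label{cf}
f_0=f,\qquad f_l=T_{b_{l+1}}\big(a_{l+1}^2f_{l+1}\big).
\end{equation}

By \eqref{character}, \( J \) is asymptotic to an element \( J' \) of the torus whose Markov function is \( \tau'=\widehat\nu_\gamma \), with \( \gamma \) close to \( \gamma^\circ \). We have \( \omega\rho_{\tau'}=\text{const}\cdot w(P^*)/\prod_j(z-\gamma_j) \). So \( \rho_{\tau'} \) has no zeros or poles on \( W \), and \( \tau'-\tau \) is an arbitrarily small element of \( \mathcal H_r \). In view of \eqref{cf}, Proposition~\ref{prop:strip} follows from the next lemma.

\begin{lemma}
Along a subsequence, \( f_l-\tau'\in\mathcal H_r \) and \( \|f_l-\tau'\|_r\to0 \).
\end{lemma}

\begin{proof}
Let \( q_l \) be the functions of the second kind, continued to \( X \). Each is the sum of \( p_lf \) and a polynomial, and \( f_l=q_l/(a_lq_{l-1}) \). The Wronskian
\[
a_l\big(q_l(P)q_{l-1}(P^*)-q_l(P^*)q_{l-1}(P)\big)
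\]
does not depend on \( l \) and equals \( \omega\rho_f \). Moreover, \( q_l(P)=q_l(P^*)+p_l\,\omega\rho_f \). These two facts give
\begin{equation}\label{key}
\frac1{\rho_{f_l}(P)}=a_l^2\left(\frac{q_{l-1}^2(P^*)}{\rho_f(P)}+\omega(P)\,(p_{l-1}q_{l-1})(P^*)\right).
\end{equation}

For large \( l \), the right-hand side is bounded on \( W^r \). Indeed, \( \rho_f \) has no zeros there other than \( e_\pm \), and \( z(W) \) contains no mass point. At \( e_\pm \) we use \( q_{l-1}(P^*)=\mathcal O(z^{-l}) \). At an endpoint of \( E \), the function \( q_{l-1} \) is either bounded, or it is \( \mathcal O(1/\omega) \) and \( \rho_f \) has a pole there. Hence \( 1/\rho_{f_l} \) is holomorphic on \( W^r \).

On the boundary of \( W^r \), the point \( z(P) \) stays in a compact subset of the resolvent sets of \( J \) and \( J' \). There, \( q_{l-1}(P^*) \) is a coordinate of the first column of \( (z-J)^{-1} \), so it tends to zero uniformly. The product \( (p_{l-1}q_{l-1})(P^*) \) is the corresponding diagonal entry of \( (z-J)^{-1} \). Since \( J-J' \) is compact, it differs by \( o(1) \) from the same entry for \( J' \).

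Compare \eqref{key} with the same formula for the stripped functions \( \tau'_l \) of \( \tau' \). We find that \( 1/\rho_{f_l}-1/\rho_{\tau_l'}\to0 \) uniformly on the boundary of \( W^r \). Translations of a torus are recurrent, so \( \tau'_l=\widehat\nu_{\gamma(l)} \) with \( \gamma(l)\to\gamma \) along a subsequence. By the maximum principle, along this subsequence \( \rho_{f_l} \) is eventually holomorphic on \( W^r \) and
\begin{equation}\label{conv}
\rho_{f_l}\to\rho_{\tau'}\quad\text{uniformly on } W^r.
\end{equation}

Next we exclude mass points of \( f_l \). There are none on \( E \), because by \eqref{key} the density of \( f_{l-1} \) is bounded below by a multiple of \( |w| \). The stripped matrices of \( J \) and \( J' \) differ by \( o(1) \) in norm, and along our subsequence the latter have spectrum \( E \). So any mass point of \( f_l \) is close to \( E \) and equals \( z(P) \) for some \( P\in W^r\setminus E \).

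At such a point, \( f(P)\neq f(P^*) \) in the Riemann sphere. By \eqref{cf}, \( f_l \) is the image of \( f \) under a M\"obius map depending only on \( z \), so \( f_l(P)\neq f_l(P^*)=\infty \). Then \( \rho_{f_l} \) has a pole at \( P \), which is impossible for large \( l \).

Thus \( f_l \) is the Markov function of \( \rho_{f_l}|\omega|\,\dd x/(2\pi) \). It is holomorphic on \( \Om \), and by \eqref{conv} it converges to \( \tau' \) locally uniformly on \( \Omega \). The lemma now follows from \eqref{rho} and \eqref{conv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} O.~Ajanki, L.~Erd\H os, and T.~Kr\"uger, Singularities of solutions to quadratic vector equations on the complex upper half-plane, \emph{Comm. Pure Appl. Math.} 70 (2017).

\bibitem{Aom} K.~Aomoto, Point spectrum on a quasi homogeneous tree, \emph{Pacific J. Math.} 147 (1991).

\bibitem{Apt} A.I.~Aptekarev, Asymptotic properties of polynomials orthogonal on a system of contours, and periodic motions of Toda chains, \emph{Mat. Sb.} 125 (1984).

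\bibitem{ADY1} A.I.~Aptekarev, S.A.~Denisov, and M.L.~Yattselev, Self-adjoint Jacobi matrices on trees and multiple orthogonal polynomials, \emph{Trans. Amer. Math. Soc.} 373 (2020).

\bibitem{ADY2} A.I.~Aptekarev, S.A.~Denisov, and M.L.~Yattselev, Jacobi matrices on trees generated by Angelesco systems: asymptotics of coefficients and essential spectrum, arXiv:2004.04113.

\bibitem{ABS} N.~Avni, J.~Breuer, and B.~Simon, Periodic Jacobi matrices on trees, \emph{Adv. Math.} 370 (2020).

\bibitem{BD} C.~Banderier and M.~Drmota, Formulae and asymptotics for coefficients of algebraic functions, \emph{Combin. Probab. Comput.} 24 (2015).

\bibitem{Bir} G.~Birkhoff, Linear transformations with invariant cones, \emph{Amer. Math. Monthly} 74 (1967).

\bibitem{CSZ1} J.S.~Christiansen, B.~Simon, and M.~Zinchenko, Finite gap Jacobi matrices, I. The isospectral torus, \emph{Constr. Approx.} 32 (2010).

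\bibitem{CSZ2} J.S.~Christiansen, B.~Simon, and M.~Zinchenko, Finite gap Jacobi matrices, II. The Szeg\H o class, \emph{Constr. Approx.} 33 (2011).

\bibitem{HSX} J.~Huang, Z.~Su, and R.~Xu, Non-symmetric vector Dyson equations, arXiv:2607.16333.

\bibitem{KLW} M.~Keller, D.~Lenz, and S.~Warzel, On the spectral theory of trees with finite cone type, \emph{Israel J. Math.} 194 (2013), arXiv:1001.3600.

\bibitem{Kri} J.-L.~Krivine, Anneaux pr\'eordonn\'es, \emph{J. Analyse Math.} 12 (1964).

\bibitem{NW} T.~Nagnibeda and W.~Woess, Random walks on trees with finitely many cone types, \emph{J. Theoret. Probab.} 15 (2002).

\bibitem{PY} F.~Peherstorfer and P.~Yuditskii, Asymptotic behavior of polynomials orthonormal on a homogeneous set, \emph{J. Anal. Math.} 89 (2003).

\bibitem{Roy} H.L.~Royden, Function theory on compact Riemann surfaces, \emph{J. Analyse Math.} 18 (1967).

\bibitem{Sim} B.~Simon, \emph{Szeg\H o's Theorem and Its Descendants}, Princeton University Press, 2011.

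\bibitem{Soi} M.~Soittola, Positive rational sequences, \emph{Theoret. Comput. Sci.} 2 (1976).

\bibitem{Wid} H.~Widom, Extremal polynomials associated with a system of curves in the complex plane, \emph{Adv. Math.} 3 (1969).

\end{thebibliography}

\end{document}
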